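# Monodromy spaces of Fuchsian q-difference systems in every rank and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramis and Sauloy proved that, for generic local data, the monodromy space of rank two, degree two $q$-difference systems is a smooth rational affine Segre surface. We treat every rank and degree, for all non-resonant local data. The monodromy space is a rational variety with a symplectic resolution. It is the complement of an anticanonical divisor in an explicit Fano variety, and we determine its singular locus. We prove that the Riemann–Hilbert–Birkhoff map is symplectic. In the smooth case we compute the E-polynomial.

## 1. Introduction

### Setting

Fix $0<|q|<1$ and let $E=\mathbb C^*/q^{\mathbb Z}$. Write $a\equiv b$ if $a/b\in q^{\mathbb Z}$. Put $\theta(x)=(x;q)_\infty(q/x;q)_\infty$, so that $\theta(qx)=\theta(1/x)=-x^{-1}\theta(x)$. Let
$$n\ge2,\qquad \mu\ge1,\qquad N=n\mu,\qquad g=(n-1)(N-2)/2 .$$
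We assume $N\ge3$, which excludes only the rigid hypergeometric case.

The local data are invertible matrices $R=\operatorname{diag}(\rho_i)$ and $S=\operatorname{diag}(\sigma_j)$ of size $n$, and points $x_1,\dots,x_N\in\mathbb C^*$. For $K\subset[N]=\{1,\dots,N\}$ put $\xi_K=\prod_{k\in K}(-x_k)$. As in [ORS, RS], we always assume:

* **(NR)** The $\rho_i$ are pairwise incongruent, and so are the $\sigma_j$, and so are the $x_k$.
* **(FR)** $\xi_{[N]}\det S=\det R$.

Consider systems $Y(qx)=A(x)Y(x)$ with
$$A=A_0+\dots+A_\mu x^\mu,\qquad A_0\sim R,\quad A_\mu\sim S,\quad \det A(x_k)=0\ \ (k\in[N]).\tag{1}$$
Their connection matrices (see §6) lie in the affine variety
$$F=\Big\{M\in\operatorname{Mat}_n(\mathcal O(\mathbb C^*)):\ M(qx)=x^{-\mu}RM(x)S^{-1},\ \ \det M\in\mathbb C^*\prod_k\theta(x/x_k)\Big\}.$$
Let $T\subset GL_n$ be the diagonal torus. The group $H=(T\times T)/\mathbb C^*$ acts by $M\mapsto t_1Mt_2^{-1}$. The *space of monodromy data* is $\mathcal F=\operatorname{Spec}\mathcal O(F)^H$.

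Call $M=(m_{ij})$ *reducible* if there are $I,J\subset[n]$ with $0<|I|=|J|<n$ such that $m_{ij}=0$ for $i\notin I$, $j\in J$. The following *non-splitting condition* is assumed only where stated.

* **(NS)** $\xi_K\prod_{j\in J}\sigma_j\not\equiv\prod_{i\in I}\rho_i$ whenever $0<|I|=|J|<n$ and $|K|=\mu|I|$.

### Previous results

Ohyama, Ramis and Sauloy [ORS] introduced $F$ for all $(n,\mu)$. Its geometry has been worked out for $n=\mu=2$, the case of $q$-Painlevé VI.

* Joshi and Roffelsen [JR] identified the orbit space with an affine Segre surface, and located its singular points when (NS) fails.
* Ramis and Sauloy [RS] proved, under (NS), that $\mathcal F$ is a geometric quotient, is isomorphic to that surface, and is smooth and rational.
* Roffelsen [Ro] and Joshi, Mazzocco and Roffelsen [JMR] studied its lines, its curve at infinity and its degenerations.

Ramis and Sauloy also conjectured that the Riemann–Hilbert map identifies the residue form on the surface with Sakai's symplectic form [RS, §7.2, items 6 and 13].

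I know of no comparable description for other $(n,\mu)$ with $N\ge3$. Isomonodromy for $\mu=1$ is developed in [LTX, Ma]. Lin, Tang and Xu [LTX] leave open the Poisson property of the Riemann–Hilbert map. The monodromy manifold of a $3\times3$ $q$-difference system is posed as an open problem in [MNR].

Symplectic structures on spaces of maps between bundles on an elliptic curve are known in general [Po, HM, HP]. So the mere existence of a symplectic form on the smooth part of $\mathcal F$ is not claimed as new.

### New results

Let $\ell=(\ell_{kj})$ be an $N\times n$ matrix of variables. Let $\kappa$ range over the maps $[N]\to[n]$ whose fibres all have $\mu$ elements, and put $\ell^\kappa=\prod_k\ell_{k,\kappa(k)}$. Give these monomials degree one, and consider the toric variety
$$X=\operatorname{Proj}\mathcal R,\qquad \mathcal R=\mathbb C[\ell^\kappa]\subset\mathbb C[\ell_{kj}].$$
Put $\vartheta(t)=\prod_i\theta(\rho_i/t)$ and
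$$\Theta(\ell;t)=\sum_\kappa \operatorname{sgn}(\kappa)\,\ell^\kappa\prod_{\substack{k<l\\ \kappa(k)=\kappa(l)}}x_l\,\theta(x_k/x_l)\ \prod_{j=1}^n\theta\big(\sigma_j\xi_{\kappa^{-1}(j)}/t\big),$$
where $\operatorname{sgn}(\kappa)=(-1)^{\#\{k<l:\ \kappa(k)>\kappa(l)\}}$.

By (FR), $\Theta(\ell)$ lies in the $n$-dimensional space $\mathcal T$ of holomorphic functions of $t\in\mathbb C^*$ with the same multiplier as $\vartheta$ under $t\mapsto qt$. The condition $\Theta\in\mathbb C\vartheta$ therefore consists of $n-1$ linear equations on $X$. Let $\overline{\mathcal F}\subset X$ be the subscheme they define. On it write $\Theta=h\vartheta$, and let $\partial$ be the hyperplane section $h=0$.

**Theorem A.**

1. $\mathcal F$ is an irreducible, normal, rational affine variety of dimension $2g$.
2. Its singular locus is exactly the image of the reducible matrices. The following are equivalent: (NS) holds; $\mathcal F$ is smooth; $F\to\mathcal F$ is a geometric quotient.
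3. $\mathcal F\cong\overline{\mathcal F}\setminus\partial$. The scheme $\overline{\mathcal F}$ is a Gorenstein Fano variety with canonical singularities and anticanonical bundle $\mathcal O(1)$. The divisor $\partial$ is reduced, and the pair $(\overline{\mathcal F},\partial)$ is log canonical.

For $(n,\mu)=(2,2)$ we have $X=\{z_1z_2=z_3z_4=z_5z_6\}\subset\mathbb P^5$, and we recover the Segre surface. For $(3,1)$ we have $X=\{z_1z_2z_3=z_4z_5z_6\}\subset\mathbb P^5$, and $\overline{\mathcal F}$ is a cubic surface.

**Theorem B.**

1. The residue formula (6) below defines an algebraic symplectic form $\omega$ on the smooth locus of $\mathcal F$. It extends to a symplectic form on a projective resolution of $\mathcal F$. On $\overline{\mathcal F}$ we have $\operatorname{div}(\omega^g)=-\partial$.
2. The Riemann–Hilbert map identifies the conjugacy classes of systems (1) with irreducible monodromy with an analytically open subset of that smooth locus. It pulls $\omega$ back to the explicit form (9), which is algebraic in $A$ and independent of $q$.
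3. Let $n=2$ and $A_\mu=S$. Where $A_{12}$ has $\mu-1$ simple zeros $y_i\notin\{0,x_1,\dots,x_N\}$, the pull-back is $\sum_i d\log y_i\wedge d\log A_{22}(y_i)$.

For $n=\mu=2$, part 1 says that $\omega$ is a constant multiple of the residue form. Part 3 gives $\pm\,dy\wedge dz/(yz)$ in the Jimbo–Sakai coordinates. This proves the conjecture on symplectic forms quoted above for $q$-Painlevé VI.

A *diagram* $\Gamma$ is a connected simple graph on $[n]$, with a positive integer weight $d_{ij}$ on each edge $i<j$, such that
$$m_j:=\mu+\sum_{i<j}d_{ij}-\sum_{l>j}d_{jl}\ \ge0\quad\text{for all }j.$$
Here non-edges have weight $0$. There are finitely many diagrams. Let $|\Gamma|$ be the number of edges, and $\nu(\Gamma)$ the number of $w\in S_n$ with $w(i)>w(j)$ on every edge $i<j$. Put $(s_1,s_2,s_3)=(uv,u^{-1},v^{-1})$, and define $b_d$ by
$$\sum_{d\ge1}b_dt^d=\frac{t(1+t)}{(1-s_1t)(1-s_2t)(1-s_3t)} .$$

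**Theorem C.** Under (NS), the E-polynomial (the Hodge–Deligne polynomial with compact supports) of $\mathcal F$ is
$$e(\mathcal F;u,v)=(uv)^g\sum_\Gamma\nu(\Gamma)\,\frac{N!}{m_1!\cdots m_n!}\,\Big(\prod_{a=1}^3(s_a-1)\Big)^{|\Gamma|-n+1}\prod_{\text{edges}}b_{d_{ij}} .$$
In particular $(uv)^{-g}e(\mathcal F)$ is symmetric in $s_1,s_2,s_3$.

For $(2,2)$ the formula gives $u^2v^2+5uv+u+v$, and for $(3,1)$ it gives $u^2v^2+6uv+u+v$. These are the values for a smooth del Pezzo surface of degree 4, respectively 3, minus an elliptic curve. At $u=v=1$ only trees contribute, and $b_d=d^2$. For example, $\chi(\mathcal F)=\mu4^{\mu-1}$ when $n=2$.

## 2. The theta map

The use of the kernels of the matrices $M(x_k)$ as coordinates comes from the rank two work [ORS, JR]. We interpret these kernels as Hecke modifications.

Let $L_{d,c}$ be the line bundle of degree $d$ on $E$ whose sections satisfy $f(qx)=cx^{-d}f(x)$. Put
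$$L_t=L_{\mu,t},\quad \mathcal A_j=L_{0,\sigma_j},\quad \mathcal B_i=L_{\rho_i},\quad \mathcal A=\bigoplus\mathcal A_j,\quad\mathcal B=\bigoplus\mathcal B_i,\quad D=\sum x_k .$$
Note that $\mathcal O(\sum_{k\in K}x_k)=L_{|K|,\xi_K}$. The variety $F$ consists of the maps $\mathcal A\to\mathcal B$ whose determinant has divisor $D$.

By (NR), $\operatorname{Hom}$ and $\operatorname{Ext}^1$ vanish between distinct $\mathcal A_j$, and between distinct $\mathcal B_i$. In particular the endomorphisms of $\mathcal A$ and of $\mathcal B$ are the constant diagonal matrices. Throughout, $\operatorname{Res}_pf$ means the residue of $f\,dx/x$.

Suppose that the rows $\ell_k\in\mathbb C^n$ of $\ell$ are nonzero. Let $\mathcal V_\ell\subset\mathcal A(D)$ be the sheaf of sections whose residue at each $x_k$ lies in $\mathbb C\ell_k$. It is a bundle of rank $n$ and slope $\mu$. Lemmas 1–3 hold also for $N=2$.

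**Lemma 1.** Suppose that all $\ell_k\neq0$.

(a) $\Theta(\ell;t)=0$ if and only if $\operatorname{Hom}(\mathcal V_\ell,L_t)\ne0$.

(b) $\Theta(\ell)\ne0$ if and only if $\mathcal V_\ell$ is semistable.

(c) $\Theta(\ell)\in\mathbb C^*\vartheta$ if and only if $\mathcal V_\ell\cong\mathcal B$.

*Proof.* (a) The space $\operatorname{Hom}(\mathcal V_\ell,L_t)$ is the kernel of the map of $N$-dimensional spaces
$$\Phi(\ell,t):\operatorname{Hom}(\mathcal A,L_t)\to\mathbb C^N,\qquad f\mapsto(f(x_k)\ell_k)_k .$$
For a basis $f_1,\dots,f_\mu$ of $H^0(L_{\mu,c})$, the determinant $\det f_a(y_b)$ is a nonzero constant times
$$\theta\Big(c^{-1}\prod_b(-y_b)\Big)\prod_{a<b}y_b\,\theta(y_a/y_b).$$
Indeed both are nonzero alternating elements of $H^0(L_{\mu,c})^{\otimes\mu}$. Laplace expansion now shows that $\det\Phi(\ell,t)$ equals $\Theta(\ell;t)$, up to a nonzero factor independent of $\ell$.

(b) An unstable bundle of slope $\mu$ has a quotient of smaller slope. By Riemann–Roch it maps nontrivially to every $L_t$. On the other hand, the semistable bundles of slope $\mu$ form an abelian category of finite length in which each $L_t$ is simple. So such a bundle has nonzero maps to or from only finitely many $L_t$, up to isomorphism.

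(c) If $\Theta(\ell)\in\mathbb C^*\vartheta$, then $\mathcal V_\ell$ is semistable and maps onto each of the distinct simple objects $\mathcal B_i$. Hence it maps onto $\mathcal B$, and this map is an isomorphism by rank. The converse follows from (a) and (b). ∎

Call $\ell$ *connected* if the bipartite graph on $[N]\sqcup[n]$, with an edge wherever $\ell_{kj}\neq0$, is connected. For $b\in\operatorname{End}\mathcal V_\ell$ and constant matrices $\alpha=(\alpha_1,\dots,\alpha_N)$, put
$$\langle b,\alpha\rangle=\sum_k\operatorname{Res}_{x_k}\operatorname{tr}(b\alpha_k).$$

**Lemma 2.** If $\ell$ is connected and $\langle b,\cdot\rangle=0$, then $b$ is scalar.

*Proof.* As a meromorphic endomorphism of $\mathcal A$, $b$ has at most simple poles, all on $D$. The hypothesis removes them. So $b$ is constant and diagonal, and it preserves every line $\mathbb C\ell_k$. By connectedness it is scalar. ∎

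Under the deformation $\dot\ell_k=\alpha_k\ell_k$, the sheaf $\mathcal V_\ell$ becomes $(1+\epsilon\alpha_k)\mathcal V_\ell$ near $x_k$. Thus $\langle b,\alpha\rangle$ is, up to sign, the Serre pairing of $b$ with the Kodaira–Spencer class. By Lemma 2, the family $\mathcal V_\ell\otimes P$, with $\ell$ connected and $P\in\operatorname{Pic}^0E$, has surjective Kodaira–Spencer map.

In such a family on a genus one curve, the locus whose Harder–Narasimhan quotients have ranks $r_a$ and slopes $\mu_1>\mu_2>\cdots$ is empty or has codimension
$$\sum_{a<b}r_ar_b(\mu_a-\mu_b)\tag{2}$$
(Atiyah–Bott; see [LP, §15.4]). Lemma 2 and formula (2) apply equally when only $N-1$ of the points are used.

**Lemma 3.** Fix $k$. For general $(\ell_l)_{l\neq k}$, the linear map $\mathbb C^n\to\mathcal T$, $\ell_k\mapsto\Theta(\ell)$, is an isomorphism.

*Proof.* Let $\mathcal V'$ be the modification of $\mathcal A$ at the other $N-1$ points. By (2) it is semistable in general, so all its nonzero subsheaves have slope $<\mu$. For $\ell_k\ne0$, a subsheaf of $\mathcal V_\ell$ meets $\mathcal V'$ in colength at most one, and hence has slope $\le\mu$. By Lemma 1(b) the map is injective. ∎

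Define subschemes of $\mathbb C^{Nn}$ by
$$C=\Theta^{-1}(\mathbb C\vartheta),\qquad C_0=\Theta^{-1}(0),\qquad C^\circ=C\setminus C_0 .$$

**Proposition 4.** The cone $C$ is a normal irreducible complete intersection of codimension $n-1$. It is smooth at every connected point of $C^\circ$. The cone $C_0$ is a reduced complete intersection of codimension $n$.

*Proof.* **Step 1: the differential.** Let $\ell$ be connected, and suppose that $\operatorname{Hom}(\mathcal V_\ell,L_t)=\mathbb Cf_t$ is a line. By Riemann–Roch and Serre duality, $\operatorname{Hom}(L_t,\mathcal V_\ell)=\mathbb Cs_t$ is also a line. Put $b_t=s_tf_t$.

Write $\operatorname{Res}_{x_k}s_t=\gamma_k\ell_k$. The vector $\gamma$ is nonzero because $\operatorname{Hom}(L_t,\mathcal A)=0$. By the residue theorem it annihilates the image of $\Phi(\ell,t)$. So the derivative of $\Theta(\cdot\,;t)$ in the direction $\dot\ell_k=\alpha_k\ell_k$ is a fixed nonzero multiple of
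$$\sum_k\gamma_kf_t(x_k)\alpha_k\ell_k=\langle b_t,\alpha\rangle.$$
By Lemma 2, differentials $d\Theta(\cdot\,;t_i)$ are independent whenever the $b_{t_i}$ are independent modulo scalars.

**Step 2: connected points of $C^\circ$.** Here $\mathcal V_\ell\cong\mathcal B$, and the $b_{\rho_i}$ are nonzero multiples of the projectors onto the $\mathcal B_i$. The functions $\Theta(\cdot\,;\rho_i)$ for $i<n$ are linear combinations of the $n-1$ equations of $C$. Their differentials are independent, so $C$ is smooth of codimension $n-1$ at $\ell$.

**Step 3: connected points of $C_0$.** Put $\operatorname{ex}=\deg-\mu\operatorname{rk}$. The number (2) is twice the area under the concave lattice polygon from $(0,0)$ to $(n,0)$ with edges $(r_a,\operatorname{ex}_a)$. For an unstable bundle it is therefore at least $n+1$, unless the polygon is a triangle of height one.

In that case $\mathcal V_\ell=W^+\oplus W^-$, with $W^\pm$ semistable and $\operatorname{ex}W^\pm=\pm1$. The filtration splits because $\operatorname{Ext}^1(W^-,W^+)$ is dual to $\operatorname{Hom}(W^+,W^-)=0$. Step 1 applies to every $t$, and $b_t$ lies in the $n$-dimensional space $\operatorname{Hom}(W^-,W^+)$.

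We claim that the $b_t$ span this space. The argument follows [FMW]. If they do not, Serre duality gives a nonsplit extension
$$0\to W^-\to W\to W^+\to0$$
whose class $\epsilon$ satisfies $f_t\epsilon s_t=0$ for all $t$. Since $f_t$ spans the dual of $\operatorname{Ext}^1(L_t,W^-)$, every $s_t$ lifts to $W$. So $W$ is unstable, and has a subsheaf $U$ with $\operatorname{ex}U\ge1$. But nonzero subsheaves of $W^-$ have $\operatorname{ex}\le-1$, and proper subsheaves of $W^+$ have $\operatorname{ex}\le0$. Hence $U$ maps isomorphically onto $W^+$ and splits the extension, a contradiction.

No nonzero element of $\operatorname{Hom}(W^-,W^+)$ is scalar. So $d\Theta$ has rank $n$ at $\ell$.

**Step 4: disconnected points.** These form a union of linear spaces of codimensions
$$m(n-r)+(N-m)r,\qquad 0\le m\le N,\quad 0\le r\le n,\quad (m,r)\ne(0,0),(N,n).$$
Since $N\ge3$, this number exceeds $n$ except in two cases, where it equals $n$: one row of $\ell$ vanishes; or $\mu=1$ and one column vanishes.

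In the first case $d\Theta$ has rank $n$ at a general point, by Lemma 3. If $\mu=1$, then $\Theta=\det\big(\ell_{kj}\theta(-\sigma_jx_k/t)\big)$. So the second case reduces to the first on exchanging the $\sigma_j$ and the $x_k$.

**Conclusion.** Outside a subset of codimension at least $n+1$ in $\mathbb C^{Nn}$, the schemes $C$ and $C_0$ are smooth of codimensions $n-1$ and $n$. They are defined by that many equations. Hence they are complete intersections, $C_0$ is generically reduced, and $C$ is regular in codimension one. By Serre's criteria, $C_0$ is reduced and $C$ is normal. A cone is connected, so $C$ is irreducible. ∎

## 3. The quotient and its toric model

### A torus bundle

Let $Z=C^\circ/(\mathbb C^*)^N\subset(\mathbb P^{n-1})^N$. For $M\in F$, each $\ker M(x_k)$ is a line $\mathbb C\ell_k$. The map $M$ extends to an injection $\mathcal V_\ell\to\mathcal B$, which is an isomorphism by degree. Lemma 1 thus gives a morphism $F\to Z$.

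Conversely, the kernels of the $\Phi(\ell,\rho_i)$ are line bundles on $Z$. A point of $F$ over $\ell$ is exactly a choice of a nonzero vector in each of them, namely the rows of $M$. So $F\to Z$ is a principal bundle for the left action of $T$.

By Proposition 4, $F$ is therefore normal and irreducible, and
$$\dim F=nN-N+1.\tag{3}$$
The stabiliser of $M$ in $H$ is the torus defined by $(t_1)_i=(t_2)_j$ whenever $m_{ij}\neq0$. It is isomorphic to the stabiliser in $T/\mathbb C^*$ of the image of $M$ in $Z$. So it is trivial exactly when $\ell$ is connected. Hence the locus $F^{\rm free}$ of points with trivial stabiliser is smooth.

### The projective model

The torus $(\mathbb C^*)^N\times T$ scales the rows and columns of $\ell$. All the $\ell^\kappa$ have the same weight; let $G$ be its kernel. The $G$-invariant monomials are those whose exponent matrix has all row sums $d$ and all column sums $\mu d$, for some $d$.

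View such a matrix as a bipartite multigraph, and split each column vertex into $\mu$ vertices of degree $d$. By König's theorem the result is a union of $d$ perfect matchings. Thus $\mathbb C[\ell]^G=\mathcal R$.

Taking $G$-invariants is exact. So the homogeneous coordinate rings of $\overline{\mathcal F}$ and $\partial$ are $\mathcal O(C)^G$ and $\mathcal O(C_0)^G$. The first is a normal domain and the second is reduced. Also, the $n-1$ equations of $\overline{\mathcal F}$ form a regular sequence in $\mathcal R$. Finally,
$$\mathcal O(F)^H=\mathcal O(Z)^T=\big(\mathcal O(C)^G[1/h]\big)_{\deg 0},$$
which says that $\mathcal F\cong\overline{\mathcal F}\setminus\partial$.

A normal affine semigroup ring is Cohen–Macaulay, and its canonical module is spanned by the interior lattice points [BH, Theorem 6.3.5]. For $\mathcal R$ these are the multiples of $\prod_{k,j}\ell_{kj}$, which has degree $n$. So the canonical module is $\mathcal R(-n)$. By adjunction, $\overline{\mathcal F}$ is Gorenstein with canonical bundle $\mathcal O(-1)$.

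### Stability

A point of $F$ is *stable* if its orbit is closed and its stabiliser is finite, hence trivial. We claim that the stable points are exactly the irreducible matrices.

A one-parameter subgroup with weights $(a_i,a'_j)$ has a limit in $F$ at $M$ exactly when $\sum a_i=\sum a'_j$ and $a_i\ge a'_j$ whenever $m_{ij}\ne0$. Choose a permutation $w$ with all $m_{w(j)j}\ne0$. These conditions then force $a_{w(j)}=a'_j$. If the subgroup is nontrivial in $H$, the sets $I$ and $J$ on which the weights are maximal show that $M$ is reducible. Conversely, if $M$ is reducible, take the indicator functions of $I$ and $J$ as weights. The Hilbert–Mumford criterion proves the claim.

So the irreducible locus $F^s$ is the full preimage of an open set $\mathcal F^s\subset\mathcal F$. The map $F^s\to\mathcal F^s$ is a principal $H$-bundle, Zariski locally trivial since $H$ is a torus. In particular $\mathcal F^s$ is smooth.

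If $M$ is reducible, the determinant of its $I\times J$ block has divisor $\sum_{k\in K}x_k$ for some $K$ with $|K|=\mu|I|$. Then (NS) fails, and $\ell_k$ is supported on $J$ for each $k\in K$.

Conversely, suppose that (NS) fails for $(I,J,K)$. After shifting some $x_k$ by powers of $q$, both this triple and its complement satisfy (FR). Each admits a monodromy matrix. In rank one this is a product of theta functions, and in higher rank it comes from Lemmas 3 and 1(c). Adding a nonzero off-diagonal block gives a reducible point of $F$ whose orbit is not closed.

Thus (NS) holds if and only if $F=F^s$, if and only if $F\to\mathcal F$ is a geometric quotient.

### Rationality

By Lemma 3 and the irreducibility of $Z$, forgetting any one line is a $T$-equivariant birational map $Z\to(\mathbb P^{n-1})^{N-1}$. In particular a general point of $Z$ has all $\ell_{kj}\neq0$, so $F^s\ne\emptyset$. Hence $\mathbb C(\mathcal F)=\mathbb C(Z)^T$.

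Use $T$ to normalise $\ell_1=(1,\dots,1)$. This shows that $\mathcal F$ is birational to $(\mathbb P^{n-1})^{N-2}$, and proves Theorem A(1).

## 4. The symplectic form and the singular locus

### A local two-form

From now on $d$ differentiates in the parameters, with $x$ fixed.

Let $M$ be a holomorphic matrix germ at $p\in\mathbb C^*$ whose determinant has a simple zero at $p$. Gaussian elimination gives
$$M=G_1\Lambda_pG_2,\qquad \Lambda_p=\operatorname{diag}(1,\dots,1,x-p),$$
with $G_1,G_2$ invertible. This normal form shows that a holomorphic germ $\dot M$ can be written as $\beta M-M\alpha$, with $\alpha,\beta$ holomorphic, if and only if $\operatorname{tr}(M^{-1}\dot M)$ is holomorphic.

For a family of such germs with $p$ fixed, write $dM=\beta M-M\alpha$ and put
$$\varpi_p(M)=\operatorname{Res}_p\operatorname{tr}(\beta\wedge M\alpha M^{-1}).$$
This is a loop group version of the two-form on conjugacy classes in [AMM]. Dropping holomorphic terms gives
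$$\varpi_p(\dot M_1,\dot M_2)=-\operatorname{Res}_p\operatorname{tr}\big((M^{-1}\beta_1+\alpha_1M^{-1})\dot M_2\big).\tag{4}$$
Together with antisymmetry, this shows that $\varpi_p$ does not depend on the choice of $\alpha,\beta$.

Taking $\beta=dG_1G_1^{-1}$ and $\alpha=-G_2^{-1}dG_2$ gives
$$\varpi_p=-\operatorname{Res}_p\operatorname{tr}(\phi\wedge\chi),\qquad\phi=G_1^{-1}dG_1,\quad\chi=\Lambda_p\,dG_2G_2^{-1}\Lambda_p^{-1}.\tag{5}$$
Here $d\phi=-\phi^2$ and $d\chi=\chi^2$, while $\operatorname{tr}\phi^3$ and $\operatorname{tr}\chi^3$ are holomorphic. Therefore
$$d\varpi_p=\operatorname{Res}_p\operatorname{tr}(\phi^2\chi+\phi\chi^2)=\tfrac13\operatorname{Res}_p\operatorname{tr}(dM\,M^{-1})^3.$$

On $F^{\rm free}$ define
$$\omega=\frac12\sum_{k=1}^N\varpi_{x_k}(M).\tag{6}$$

**Proposition 5.** The form $\omega$ is algebraic, $H$-invariant and closed. Its kernel at each point is the tangent space to the $H$-orbit.

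*Proof.* The Taylor coefficients of $G_1,G_2$ can be chosen regular, Zariski locally on $F$. So $\omega$ is algebraic. Invariance is clear. The form is closed by the residue theorem on $E$, applied to $\operatorname{tr}(dM\,M^{-1})^3$. Vectors tangent to the orbit have $\alpha,\beta$ constant and diagonal, and they lie in the kernel by (4) and the residue theorem.

For the converse we use Serre duality in the following form. Let $P_k$ be meromorphic germs of $\mathcal Hom(\mathcal B,\mathcal A)$ at the $x_k$, and suppose that
$$\sum_k\operatorname{Res}_{x_k}\operatorname{tr}(P_k\dot M)=0\quad\text{for all }\dot M\in\operatorname{Hom}(\mathcal A,\mathcal B).$$
Then some global meromorphic section $P$, holomorphic off $D$, has the polar parts of the $P_k$.

The linear forms $\lambda_k(\dot M)=\operatorname{Res}_{x_k}\operatorname{tr}(M^{-1}\dot M)$ vanish on $T_MF$. A relation $\sum c_k\lambda_k=0$ gives a section $P$ with the polar parts of $c_kM^{-1}$. Then $(MP,PM)$ is a pair of holomorphic endomorphisms of $\mathcal B$ and $\mathcal A$ that stabilises $M$ infinitesimally. So both are scalar, and all the $c_k$ are equal. Since $\dim\operatorname{Hom}(\mathcal A,\mathcal B)=nN$, formula (3) now gives $T_MF=\bigcap_k\ker\lambda_k$.

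Let $\dot M$ lie in the kernel of $\omega$, and write $\dot M=\beta_kM-M\alpha_k$ near $x_k$. The sum over $k$ of the functionals (4) is then a combination of the $\lambda_k$. After adding a suitable common scalar to $\alpha_k$ and $\beta_k$, for each $k$, it is zero.

So some global $P$ has the polar parts of $M^{-1}\beta_k+\alpha_kM^{-1}$. Since $M^{-1}\dot MM^{-1}=M^{-1}\beta_k-\alpha_kM^{-1}$, the endomorphisms
$$\beta=\tfrac12M(P+M^{-1}\dot MM^{-1}),\qquad \alpha=\tfrac12(P-M^{-1}\dot MM^{-1})M$$
are holomorphic on $E$. Hence they are constant and diagonal, and $\dot M=\beta M-M\alpha$. ∎

### Resolutions

Only finitely many nontrivial subtori of $H$ occur as stabilisers. Let $\eta$ be a character of $H$ that is nontrivial on each of them. Let $F^\eta$ be the set where some regular function of weight $m\eta$, $m>0$, is nonzero.

Then $F^s\subset F^\eta\subset F^{\rm free}$. The first inclusion holds because a character on a closed free orbit extends to a semi-invariant function on $F$. Hence
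$$\pi:\widetilde{\mathcal F}_\eta=F^\eta/H=\operatorname{Proj}\bigoplus_{m\ge0}\mathcal O(F)_{m\eta}\longrightarrow\mathcal F$$
is a projective resolution, and an isomorphism over $\mathcal F^s$. By Proposition 5, $\omega$ descends to a symplectic form on $\widetilde{\mathcal F}_\eta$.

### Proof of Theorem A(2)

It remains to show that every $p\in\mathcal F\setminus\mathcal F^s$ is singular. Up to reordering rows and columns, $p$ is the image of a block diagonal matrix $M_0$ with $s\ge2$ indecomposable blocks, of sizes $n_a$. The stabiliser of $M_0$ has dimension $s-1$.

Let $\mathcal N\subset F$ be the affine space of block upper triangular matrices with the same diagonal blocks. It maps to $p$. Since $N\ge3$,
$$\dim\mathcal N=\mu\sum_{a<b}n_an_b>s-1 .$$
An element of $H$ that carries one point of $\mathcal N$ to another must fix $M_0$.

A general $M'\in\mathcal N$ has trivial stabiliser, so the weights of its nonzero entries span the character group of $H$. We may therefore take $\eta$ to be a positive integer combination of these weights, and then $M'\in F^\eta$. For this $\eta$ the fibre $\pi^{-1}(p)$ has positive dimension.

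Suppose that $p$ had a smooth neighbourhood $U$. The map $\pi$ is an isomorphism outside a subset of codimension at least two in $U$. So $\omega$ would be the pull-back of a regular two-form on $U$. Nondegeneracy would make $d\pi$ injective over $U$, a contradiction. ∎

## 5. Darboux coordinates and the boundary

Let $\Delta_r$ be the leading principal $r\times r$ minor of $M$, with $\Delta_0=1$. For $r<n$, let $\Delta_r^-$ be obtained from it by replacing row $r$ with row $r+1$. Let $\Delta_r^+$ be obtained by replacing column $r$ with column $r+1$. Put $w_r=\Delta_r^-/\Delta_r^+$. We will obtain coordinates of the familiar Gelfand–Zeitlin type.

Write $M=M_-M_+$, with $M_-$ lower unitriangular and $M_+$ upper triangular, both meromorphic in $x$. Put
$$\psi(M)=\operatorname{tr}(M_-^{-1}dM_-\wedge dM_+M_+^{-1}).$$
For a $2\times2$ matrix, direct computation gives
$$\psi\begin{pmatrix}a&b\\c&e\end{pmatrix}=\frac1{ae-bc}\Big(dc\wedge db+\frac{da}a\wedge(b\,dc-c\,db)\Big).\tag{7}$$

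**Lemma 6.** Consider a family of holomorphic germs $M$ at $p\in\mathbb C^*$. Assume that $\det M$ either has a simple zero fixed at $p$ or is invertible; in the second case put $\varpi_p=0$. Take a parameter value at which each $\Delta_r$ has at most a simple zero at $p$, and no two consecutive ones vanish there. At this value,
$$\operatorname{Res}_p\psi(M)=-\varpi_p(M)+\sum_{r<n,\ \Delta_r(p)=0}d\log z_r\wedge d\log w_r(z_r),$$
where $z_r$ is the moving zero of $\Delta_r$ near $p$.

*Proof.* Partition $[n]$ into the pairs $\{r,r+1\}$ with $r<n$ and $\Delta_r(p)=0$, and singletons. Block elimination gives $M=U_-\Lambda U_+$ with holomorphic factors, where $U_\pm$ are block unitriangular and $\Lambda$ is block diagonal. Strictly block triangular matrices have trace zero, so
$$\psi(M)=\psi(\Lambda)+\operatorname{tr}\big(U_-^{-1}dU_-\wedge\Lambda\,dU_+U_+^{-1}\Lambda^{-1}\big).$$
If $\det M(p)\ne0$, the last term is holomorphic. Otherwise its residue is $-\varpi_p$, by (5) with $G_1=U_-\Lambda\Lambda_p^{-1}$ and $G_2=U_+$.

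Only the $2\times2$ blocks contribute to $\psi(\Lambda)$. In the block $\{r,r+1\}$ we have $a=\Delta_r/\Delta_{r-1}$ and $c/b=w_r$. Its determinant at $p$ equals $-bc$ and is nonzero. Now use (7) and $\operatorname{Res}_p(da/a)=-d\log z_r$. ∎

**Proposition 7.** On a dense open subset of $F$,
$$\omega=\frac12\sum_{r=1}^{n-1}\ \sum_{z\in E,\ \Delta_r(z)=0}d\log z\wedge d\log w_r(z).\tag{8}$$

*Proof.* The function $\psi(M)$ is $q$-periodic. By Lemma 6 and the residue theorem, (8) holds wherever all $\Delta_r$ have simple zeros and consecutive ones have no common zero. This condition is open and $F$ is irreducible, so one example suffices.

Choose sections $\delta_1,\dots,\delta_n$ of the relevant line bundles with these properties, and with $\operatorname{div}\delta_n=D$. This is possible because the $r$-th linear system has degree $r\mu$. It is free of base points unless $r=\mu=1$, in which case $n\ge3$.

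Suppose that an $r\times r$ corner $M'$ with leading minors $\delta_1,\dots,\delta_r$ has been built. We border it by a column $b$ and a row $c$.

Since $\operatorname{Ext}^1(\mathcal A_{r+1},\mathcal A_j)=0$ for $j\le r$, the classes of $b(z)$ in $\operatorname{coker}M'(z)$ can be prescribed at all zeros $z$ of $\delta_r$. Dually, so can the restrictions of $c(z)$ to $\ker M'(z)$. We can thus arrange that $\delta_{r+1}+c\operatorname{adj}(M')\,b$ is divisible by $\delta_r$. Taking the quotient as the new diagonal entry gives determinant $\delta_{r+1}$. ∎

### End of the proofs of Theorems A(3) and B(1)

Call a regular form on a smooth variety *logarithmic* if it has logarithmic poles on one, and hence every, normal crossings compactification. Such forms are preserved by pull-back, sums and products.

The function $w_r$ is a meromorphic section of some $L_{0,c}$. So $(z,w_r(z))$ is a point of the algebraic surface
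$$L_{0,c}\setminus\{\text{zero section}\}=(\mathbb C^*)^2/(q,c)^{\mathbb Z}.$$
On this surface $d\log z\wedge d\log w$ is logarithmic, as one sees on the compactifying $\mathbb P^1$-bundle.

Take a local section of $F^s\to\mathcal F^s$ over a suitable dense open set, and pass to the finite étale cover that labels the zeros $z$. By (8), $\Omega=\omega^g$ is logarithmic on this cover.

For a top-degree form, the quantity $\operatorname{ord}+1$ along a divisor is multiplied by the ramification index under a finite extension of function fields. Hence
$$\operatorname{ord}_P\Omega\ge-1$$
for every prime divisor $P$ on every normal birational model of $\overline{\mathcal F}$.

The form $\Omega$ is regular on the smooth locus of $\mathcal F$. It is therefore a nonzero section of the trivial bundle $\mathcal O(K_{\overline{\mathcal F}}+\partial)$, so $\operatorname{div}\Omega=-\partial$. The numbers $\operatorname{ord}_P\Omega$ are then the discrepancies of $(\overline{\mathcal F},\partial)$, and this pair is log canonical.

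The discrepancy of $\overline{\mathcal F}$ itself at $P$ is $\operatorname{ord}_P\Omega+\operatorname{ord}_P\partial$. If the centre of $P$ lies in the Cartier divisor $\partial$, this is nonnegative. Otherwise $P$ has a centre on $\widetilde{\mathcal F}_\eta$, where $\Omega$ is regular, and it is again nonnegative. So the singularities are canonical. ∎

## 6. The Riemann–Hilbert map

We recall Birkhoff's construction; see [ORS]. Given $A$ as in (1), choose diagonalisations of $A_0$ and $A_\mu$. They determine an entire matrix $\Psi_0$, invertible at $0$, and a matrix $\Psi_\infty$, holomorphic on $\mathbb P^1\setminus\{0\}$ and invertible at $\infty$, such that
$$R\Psi_0(x)=\Psi_0(qx)A(x),\qquad \Psi_\infty(qx)Sx^\mu=A(x)\Psi_\infty(x).$$
Both depend holomorphically on the data. The zeros of $\det\Psi_0$ are the points $q^mx_k$ with $m\le0$, and those of $\det\Psi_\infty$ are the points $q^mx_k$ with $m\ge1$. The connection matrix is $M=\Psi_0\Psi_\infty\in F$.

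For an invertible matrix $B$ moving in a conjugacy class, write $dB=[\zeta,B]$ and put $\tau(B)=\operatorname{tr}(\zeta\wedge B\zeta B^{-1})$, as in [AMM].

**Proposition 8.** In every holomorphic family of systems (1),
$$\frac12\sum_k\varpi_{x_k}(M)=\frac12\Big(\sum_k\varpi_{x_k}(A)+\tau(A_0)-\tau(A_\mu)\Big).\tag{9}$$

*Proof.* Write $f^q(x)=f(qx)$, and put
$$\phi_0=\Psi_0^{-1}d\Psi_0,\qquad\phi_\infty=d\Psi_\infty\Psi_\infty^{-1},\qquad a=A^{-1}dA .$$
Differentiating the defining equations gives
$$A^{-1}\phi_0^qA=\phi_0-a,\qquad A^{-1}\phi_\infty^qA=\phi_\infty+a.$$
Put $f=\operatorname{tr}(\phi_0\wedge\phi_\infty)$, $f_0=\operatorname{tr}(\phi_0\wedge a)$ and $f_\infty=\operatorname{tr}(\phi_\infty\wedge a)$. Then
$$f^q=f+f_0+f_\infty.\tag{10}$$

Near $x_k$ write $dA=\beta A-A\alpha$. We have $M=(R^{-1}\Psi_0^q)A\Psi_\infty$, and the outer factors are invertible at $x_k$. Hence
$$\varpi_{x_k}(M)=\operatorname{Res}_{x_k}\operatorname{tr}\big((\phi_0^q+\beta)\wedge A(\alpha-\phi_\infty)A^{-1}\big).$$
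Use $A(\alpha-\phi_\infty)A^{-1}=\beta-\phi_\infty^q$ and $A^{-1}\beta A=a+\alpha$. The forms $\alpha,\beta,\phi_0^q,\phi_\infty$ are holomorphic at $x_k$, so
$$\varpi_{x_k}(M)-\varpi_{x_k}(A)=\operatorname{Res}_{x_k}(f_\infty-f^q).$$

Choose a cycle $\gamma$ with winding number one about $0$ and the $q^mx_k$ with $m\ge1$, and winding number zero about the $q^mx_k$ with $m\le0$. Let $\mathcal I$ and $\mathcal I'$ denote integration against $dx/(2\pi i x)$ over $\gamma$ and $q^{-1}\gamma$.

On our functions, $\mathcal I'-\mathcal I$ is the sum of the residues at $x_1,\dots,x_N$. Also $\mathcal I'(f^q)=\mathcal I(f)$. By (10),
$$\sum_k\operatorname{Res}_{x_k}(f_\infty-f^q)=\mathcal I'(f_\infty-f^q)+\mathcal I(f+f_0)=\mathcal I'(f_\infty)+\mathcal I(f_0).$$
The function $f_0$ has no poles inside $\gamma$, and $f_\infty$ has none outside $q^{-1}\gamma$. So the right side is $f_\infty(\infty)+f_0(0)$.

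Finally, $dA_0=[-\phi_0(0),A_0]$ and $dA_\mu=[\phi_\infty(\infty),A_\mu]$. These give $f_0(0)=\tau(A_0)$ and $f_\infty(\infty)=-\tau(A_\mu)$. ∎

*Proof of Theorem B(2).* It remains to check the open embedding. Normalise $A_\mu=S$ and $\Psi_\infty(\infty)=1$. The pairs $(A,\Psi_0(0))$ form a variety cut out of $GL_n\times\operatorname{Mat}_n^{\mu-1}$ by $N-1$ equations. By (3), each of its components has dimension at least $\dim F$.

If two pairs have the same $M$, then $\Psi_0'^{-1}\Psi_0=\Psi_\infty'\Psi_\infty^{-1}$. The two sides have disjoint sets of possible poles, so both equal $1$. Thus the holomorphic map to $F$ is injective. An injective holomorphic map from a reduced space to a normal space of the same pure dimension is an open embedding. The map is $H$-equivariant. Restrict it over $F^s$ and divide by $H$. ∎

*Proof of Theorem B(3).* Write $A=\begin{pmatrix}a&b\\c&e\end{pmatrix}$, and let $A'$ be $A$ with its columns exchanged. By (7),
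$$\psi(A')=-\frac1{\det A}\Big(de\wedge da+\frac{db}b\wedge(a\,de-e\,da)\Big).$$
This is rational in $x$. It vanishes at $\infty$, because $da$ and $de$ have degree less than $\mu$.

By Lemma 6, its residue at $x_k$ is $-\varpi_{x_k}(A)$. Its residue at $y_i$ is
$$d\log y_i\wedge d\log\frac{e(y_i)}{a(y_i)}=2\,d\log y_i\wedge d\log e(y_i),$$
since $a(y_i)e(y_i)=\det A(y_i)$ is a fixed function of $y_i$.

At $x=0$ we have $de=-da$, so the residue there is $\frac{a+e}{\det A}\frac{db}b\wedge da$. The tangent vectors $[E_{11},A_0]$ and $[E_{21},A_0]$, where $E_{ij}$ are the matrix units, span the tangent plane of the conjugacy class. On this pair the residue takes the value $-b(a+e)/\det A_0$, while $\tau(A_0)$ takes the value $b(a+e)/\det A_0$. So the residue at $0$ is $-\tau(A_0)$.

Now apply the residue theorem on $\mathbb P^1$ and (9), noting that $\tau(A_\mu)=0$. ∎

## 7. Proof of Theorem C

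We count points by Harder's method of Eisenstein series [Ha], using two known results.

**Katz's theorem** [Ka]. Suppose that two classes in the Grothendieck ring of complex varieties have models over a finitely generated subring of $\mathbb C$, with the same number of points under every specialisation to a finite field. Then they have the same E-polynomial.

**The Gindikin–Karpelevich formula** (Langlands; see [Ca, Theorem 3.1]). Let $\mathbb K$ be a nonarchimedean local field, with integers $\mathfrak o$, uniformiser $\pi$ and residue field of size $Q$. For $w\in S_n$, let $U_w$ be the group of lower unitriangular matrices whose $(j,i)$ entry, for $i<j$, vanishes unless $w(i)>w(j)$. Define $\lambda(B)\in\mathbb Z^n$ by $B\in GL_n(\mathfrak o)\,\pi^{\lambda(B)}\,U^+(\mathbb K)$, where $U^+$ is the upper unitriangular group. Then
$$\sum_{B\in U_w(\mathfrak o)\backslash U_w(\mathbb K)}z^{\lambda(B)}=\prod_{i<j,\ w(i)>w(j)}\frac{1-Q^{\,j-i-1}z_j/z_i}{1-Q^{\,j-i}z_j/z_i}.\tag{11}$$

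Spread out $E$, the $\mathcal A_j$, the $\mathcal B_i$, the $x_k$ and $F$ over a finitely generated ring. Localise it so that (NR), (FR) and (NS), read as statements about line bundles, hold in every fibre. Now work in a fibre over $\mathbb F_Q$. For the moment let $u,v$ denote the Frobenius eigenvalues of $E$. Thus $uv=Q$, and each $\operatorname{Pic}^d(E)$ has $\varepsilon=(1-u)(1-v)$ elements.

**Step 1: reduction to flags.** We have $\#F=(Q-1)^n\mathsf S$, where $\mathsf S$ is the number of subsheaves $\mathcal A'\subset\mathcal B$ with $\mathcal A'\cong\mathcal A$ and $\mathcal B/\mathcal A'\cong\mathcal O_D$.

By (NR), a bundle has a complete flag of subbundles with successive quotients $\mathcal A_1,\dots,\mathcal A_n$ if and only if it is isomorphic to $\mathcal A$. The flag is then unique. So we may count subsheaves together with such a flag.

Flags in $\mathcal A'$ correspond bijectively to flags in $\mathcal B$. A subsheaf with quotient $\mathcal O_D$ is a choice of a hyperplane in each fibre $\mathcal B|_{x_k}$. For a given flag, exactly $Q^{n-j}$ hyperplanes contain step $j-1$ but not step $j$. Such a hyperplane twists the $j$-th quotient by $-x_k$. Therefore
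$$\mathsf S=\sum_{\kappa:[N]\to[n]}Q^{\sum_k(n-\kappa(k))}\ \#\Big\{\text{flags in $\mathcal B$ with quotients }\mathcal A_j\Big(\sum_{\kappa(k)=j}x_k\Big)\Big\},\tag{12}$$
where $\kappa$ now runs over all maps.

**Step 2: counting flags.** Apply the Bruhat decomposition over the function field. Each flag determines a unique $w\in S_n$ and a unique rational automorphism $B$ of $\mathcal B_{w(1)}\oplus\dots\oplus\mathcal B_{w(n)}$, of shape $U_w$, that carries the coordinate flag to it.

At a closed point $p$, let $B_p$ be the matrix of $B$ in local generators of the summands. The $j$-th quotient of the flag is then $\mathcal B_{w(j)}\big(\sum_p\lambda_j(B_p)\,p\big)$.

The map $B\mapsto(B_p)$ is a bijection onto the families in $\prod_pU_w(\mathfrak o_p)\backslash U_w(\mathbb K_p)$ that are trivial almost everywhere. To see this, solve for the entries $B_{ji}$ in increasing order of $j-i$. Each step prescribes the polar parts of a rational section of $\mathcal B_{w(j)}\otimes\mathcal B_{w(i)}^{-1}$. It has a unique solution because $H^0$ and $H^1$ of this bundle vanish.

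So the generating series for the quotients of these flags, relative to $(\mathcal B_{w(j)})_j$, is the product over $p$ of (11). We read it in the completed group ring of $\operatorname{Pic}(E)^n$. Put
$$\Pi_d=\sum_{P\in\operatorname{Pic}^d}[P],\qquad \mathsf Z(t)=\prod_p\big(1-t^{\deg p}[\mathcal O(p)]\big)^{-1}=1+\sum_{d\ge1}\frac{Q^d-1}{Q-1}\,t^d\,\Pi_d .$$
An inversion $i<j$ of $w$ contributes the factor $\mathsf Z(Q^{j-i})/\mathsf Z(Q^{j-i-1})$. In this factor, $[P]$ twists the $i$-th quotient by $P^{-1}$ and the $j$-th by $P$.

Since $\Pi_d\Pi_{d'}=\varepsilon\Pi_{d+d'}$, we can write $\mathsf Z(t)/\mathsf Z(t/Q)=1+\sum_{d\geq1} a_dt^d\Pi_d$. Sending every $[P]$ to $1$ turns $\mathsf Z$ into the zeta function of $E$, and gives
$$1+\varepsilon\sum_da_dt^d=\prod_{a=1}^3\frac{1-t/s_a}{1-s_at}=1+\prod_{a=1}^3(s_a-1)\sum_db_dt^d .$$
As $\prod_a(s_a-1)=(1-Q^{-1})\varepsilon$, we obtain $a_d=(1-Q^{-1})b_d$.

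**Step 3: expansion.** Expand the product over the inversions of $w$. A term is a weighted graph $\Gamma$ whose edges are inversions, together with a bundle $P_{ij}\in\operatorname{Pic}^{d_{ij}}$ on each edge. Its coefficient is $\prod_{\text{edges}}Q^{(j-i)d_{ij}}a_{d_{ij}}$. It contributes to the $\kappa$-term of (12) exactly when
$$\mathcal A_j\Big(\sum_{\kappa(k)=j}x_k\Big)\cong\mathcal B_{w(j)}\otimes\bigotimes_{i<j}P_{ij}\otimes\bigotimes_{l>j}P_{jl}^{-1}\qquad\text{for all }j.\tag{13}$$

If $\Gamma$ is disconnected, the tensor product of (13) over one component contradicts (NS). So let $\Gamma$ be connected. Comparing degrees gives $|\kappa^{-1}(j)|=m_j$, which leaves $N!/\prod m_j!$ choices of $\kappa$. There are $\nu(\Gamma)$ choices of $w$.

The $P_{ij}$ outside a spanning tree can be chosen freely. Then (13) determines the others, the only compatibility condition being (FR). So (13) has $\varepsilon^{|\Gamma|-n+1}$ solutions.

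Finally,
$$\sum_j(n-j)m_j+\sum_{i<j}(j-i)d_{ij}=\mu\binom n2=g+n-1.$$
Therefore
$$\mathsf S=Q^{g+n-1}\sum_\Gamma\nu(\Gamma)\frac{N!}{\prod m_j!}\,\varepsilon^{|\Gamma|-n+1}(1-Q^{-1})^{|\Gamma|}\prod_{\text{edges}}b_{d_{ij}} .$$

So $\#F$ is $(Q-1)^{2n-1}$ times the expression in Theorem C. After multiplication by a power of $Q$, this is a fixed integer polynomial in $Q=\#\mathbb A^1$ and $\varepsilon=\#E$. By Katz's theorem, $e(F;u,v)$ is given by the same expression, with $u,v$ now variables.

Under (NS), $F\to\mathcal F$ is a Zariski locally trivial $(\mathbb C^*)^{2n-1}$-bundle. Dividing by $(uv-1)^{2n-1}$ proves the theorem. ∎
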